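\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\al}{\alpha}
\newcommand{\dl}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\vf}{\varphi}
\newcommand{\del}{\partial}
\newcommand{\ox}{\otimes}
\newcommand{\ovl}{\overline}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\nS}{\mathbf{S}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\bal}{\mathrm{bal}}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remk}[thm]{Remark}

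\title{A short proof of the Master Ward Identity for scalar QED}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D\"utsch, Peters and Rehren showed that the time-ordered product of scalar QED
can be renormalized so that the Master Ward Identity (MWI) for the global
$U(1)$-symmetry holds to all orders, for arguments taken from a finite list of
fields. They secure the permutation symmetry of the counterterms case by case.
We replace this analysis by a single recursion, which removes the anomaly from
one current after the other. It works for all local fields, of any dimension and
with any number of derivatives. We also derive the equivalence of the MWI with
the naive Ward identity from the chain rule.
\end{abstract}

\section{Introduction}

In scalar QED the photon field $A^\mu$ couples to a current containing derivatives,
\[
j^\mu:=i(\phi\,\del^\mu\phi^*-\phi^*\del^\mu\phi).
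\]
The Master Ward Identity (MWI) \cite{DB02,DF03} expressing its conservation
therefore has two kinds of contact terms. For polynomials $B_l$ in
$A,\phi,\phi^*,\del\phi,\del\phi^*$ it is the case $c=0$ of
\begin{align}\label{eq:WI}
\del_y^\mu\,T_{n+1}\bigl(B_1(x_1)\ox\cdots&\ox B_n(x_n)\ox j_\mu(y)\bigr)_0
=\sum_{l=1}^n\dl(y-x_l)\,T_n\bigl(\cdots\ox(\theta B_l)(x_l)\ox\cdots\bigr)_0\nonumber\\
&+(c-1)\,\del_y^\mu\sum_{l=1}^n\dl(y-x_l)\,
T_n\bigl(\cdots\ox(\theta_\mu B_l)(x_l)\ox\cdots\bigr)_0 .
\end{align}
The subscript $0$ means restriction to solutions of the free field equations, and
\[
\theta:=\phi\frac{\del}{\del\phi}+\del^\mu\phi\frac{\del}{\del(\del^\mu\phi)}
-(\phi\leftrightarrow\phi^*),\qquad
\theta_\mu:=\phi\frac{\del}{\del(\del^\mu\phi)}-(\phi\leftrightarrow\phi^*).
\]
The case $c=1$ is the naive Ward identity, modelled on spinor QED.

The first main result of D\"utsch, Peters and Rehren \cite[Sect.~5]{DPR21} is that
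the MWI is compatible with the standard renormalization conditions when the $B_l$
are the interaction, the current or certain of their submonomials. Their proof
follows the one for spinor QED in \cite[App.~B]{DF99} and \cite[Chap.~5.2.2]{D19};
see also \cite{P20}. The anomaly is local and has vanishing integral, so it is the
divergence of a local term. The difficulty is that this term can serve as a
counterterm only if it is symmetric in all the currents. In \cite{DPR21}, power
counting and selection rules leave ten families of arguments. These are settled by
classifying Lorentz tensors, in one case within a nine-dimensional space of
differential operators.

\medskip

The present paper proceeds as follows. In Sect.~\ref{sec:MWI} we state the MWI for
arbitrary local fields (Theorem~\ref{thm:main}) and reduce it to its vacuum
expectation value.

In Sect.~\ref{sec:proof} we prove the theorem. We ignore the permutation symmetry at
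first and restore the identities for the individual currents in turn. No step
disturbs the earlier ones. Once all these identities hold, symmetrization does no
harm. Neither a list of arguments nor a classification of tensors is needed.

In Sect.~\ref{sec:naive} we give a short proof of the second main result of
\cite{DPR21}, which relates the identities \eqref{eq:WI} for different $c$ by a
finite renormalization.

\medskip

Several ingredients are known. The inductive scheme and the ideas of Steps 1 and 3
below come from \cite{DF99,DPR21}. Step 2 is the Wess--Zumino consistency condition
\cite{WZ71}. Two instances of it are computed in \cite{DPR21}; a general version for
the MWI is derived in \cite{BDFR22} and applied to Yang--Mills theory in \cite{D24}.
The operator $h_r$ in Step 4 is the usual homotopy of the Poincar\'e Lemma, which
also underlies the Fock--Schwinger gauge. Moving an anomaly into a single vertex is
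familiar from the triangle diagram \cite{A69}, and the consistency condition has been
solved in great generality by cohomological methods \cite{BBH00}. Related Ward
identities have been proved by means of proper vertices for the $O(N)$ model
\cite{BD08}, and by a central normalization for massive spinor QED \cite{Du17}.
Our contribution is to combine the consistency condition and the homotopy into an
elementary recursion that yields an admissible counterterm for all arguments.

\subsection{Conventions and standard tools}\label{sec:prep}

We work in causal perturbation theory \cite{EG73}, in the formalism of \cite{D19}.
The only results taken over without proof are the general facts in this subsection
and the Epstein--Glaser existence theorem, stated in Appendix~\ref{app}.

\paragraph{Free fields.}
Let $\bM$ be $4$-dimensional Minkowski space, $\hbar=1$ and $m\geq0$. Fields
$F\in\sF$ are polynomial functionals of the configurations
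$\vf=(\vf_1,\vf_2)\in C^\infty(\bM,\bC)\times C^\infty(\bM,\bR^4)$ of $\phi$ and $A$.
We put $F^*[\vf]:=\ovl{F[\vf]}$, and the vacuum expectation value (VEV) is
$\om_0(F):=F[0]$. The free action, of which only derivatives will occur, is
\[
S_0=\int dx\,\bigl(\del_\mu\phi^*\del^\mu\phi-m^2\phi^*\phi
-\tfrac12\del_\mu A_\nu\del^\mu A^\nu\bigr).
\]
The star product is given by Wick's formula, with the contraction $\Delta^+(x-y)$
between $\phi$ and $\phi^*$ and $-g^{\mu\nu}D^+(x-y)$ between photon fields. If
$F_0=0$, then $(F\star G)_0=(G\star F)_0=0$ for all $G$. The Feynman propagator
$\Delta^F$ is even, equals $\Delta^+$ outside the closed backward cone $\ovl V_-$,
and satisfies $(\square+m^2)\Delta^F=-i\dl$.

We write $\Gamma$ for the compact group generated by the constant phase
transformations of $\phi$ and the charge conjugation
$C\colon\phi\leftrightarrow\phi^*,\ A\mapsto-A$. Note that $Cj=-j$.

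\paragraph{Local fields.}
Let $\sP$ be the space of polynomials in the basic fields $\phi,\phi^*,A^\mu$ and
their derivatives \emph{of all orders}. Each basic field and each derivative has
mass dimension $1$. The space $\sF_\loc$ is spanned by the functionals
$B(g)=\int dx\,g(x)B(x)$ with $B\in\sP$, $g\in\sD(\bM)$. We abbreviate
$j(a):=j^\mu(a_\mu)$.

The space $\sP_\bal$ of nonconstant \emph{balanced fields} is spanned by the
expressions
$P(\del_1,\dots,\del_l)\,\Phi_1(x_1)\cdots\Phi_l(x_l)|_{x_1=\dots=x_l}$, where
$l\geq1$, the $\Phi_r$ are basic fields and $P$ is a polynomial in the differences
$\del_r-\del_s$. Given a basis $(B_r)$ of $\sP_\bal$, every $F\in\sF_\loc$ is
uniquely a finite sum $F[0]+\sum_rB_r(g_r)$ \cite[Prop.~3.1]{DF04}. Grade
$\sP_\bal$ by the numbers of factors $\phi$, $\phi^*$, $A$ and of derivatives. The
component with one $\phi$, one $\phi^*$, no $A$ and one derivative is spanned by the
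$j^\mu$. If $\sP'$ is the sum of the other components, then
\begin{equation}\label{eq:split}
\sP_\bal=\operatorname{span}\{j^\mu\}\oplus\sP'.
\end{equation}
Both summands are stable under the Lorentz group, $\Gamma$ and $*$.

\paragraph{Time-ordered products.}
Let $\sX=\bigoplus_{n\geq0}\sX_n$ be the symmetric tensor algebra over
$\sX_1:=\{F\in\sF_\loc\mid F[0]=0\}$, so that $\sF_\loc=\sX_0\oplus\sX_1$.
\emph{Juxtaposition of local functionals denotes the product in $\sX$}; the
pointwise product is written with a dot. The shift $\tau_\vf F:=F[\,\cdot+\vf]$
extends to an automorphism of $\sX$ that preserves each $\sX_{\leq n}$.

A time-ordered product is a linear map $T\colon\sX\to\sF$, with components
$T_n=T|_{\sX_n}$, VEV $t:=\om_0\circ T$ and $S$-matrix $\nS(F):=T(e^{iF})$. We call it
\emph{admissible} if it satisfies the axioms in Appendix~\ref{app}. These comprise all
the conditions imposed in \cite{DPR21}, including the Action Ward Identity (AWI) and
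the Field Equation (FE).

\paragraph{Symbols.}
An $N$-linear form in test functions is called \emph{local} if it is given by a
translation invariant distribution supported on the thin diagonal
$x_1=\dots=x_N$. It then equals
\[
\int dx\;P(\del_1,\dots,\del_N)\,g_1(x_1)\cdots g_N(x_N)\big|_{x_1=\dots=x_N=x}
\]
for a unique polynomial $P(p_1,\dots,p_N)$ on the subspace $p_1+\dots+p_N=0$, its
\emph{symbol}. Its scaling degree in the relative coordinates is $\deg P+4(N-1)$.

\section{The Master Ward Identity for all local fields}\label{sec:MWI}

\subsection{Formulation in terms of Ward operators}

Put $R\vf:=(-i\vf_1,0)$. For $\al\in\sD(\bM,\bR)$ and a compactly supported
configuration $\psi$, consider the directional derivatives
\[
(\dl_\al F)[\vf]:=F'[\vf](\al R\vf),\qquad(\nabla_\psi F)[\vf]:=F'[\vf](\psi),
\]
and extend them from $\sF_\loc$ to derivations of $\sX$. We have
$\dl_\al S_0=-j(\del\al)$. For $B\in\sP$ of definite dimension, the Leibniz rule gives
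a finite sum over multi-indices
\begin{equation}\label{eq:contact}
\dl_\al\bigl(B(g)\bigr)=\sum_bB^{(b)}(g\,\del^b\al),\qquad\dim B^{(b)}=\dim B-|b|.
\end{equation}
Define operators on $\sX$ by
\begin{equation}\label{eq:W}
W_\al X:=\dl_\al X+i(\dl_\al S_0)X=\dl_\al X-i\,j(\del\al)X,\qquad
D_\psi X:=\nabla_\psi X+i(\nabla_\psi S_0)X.
\end{equation}
The assignment $\xi\mapsto\xi+i(\xi S_0)$ preserves commutators of derivations. Since
$[\dl_\al,\dl_\beta]=0$ and $[\nabla_\psi,\dl_\al]=\nabla_{\al R\psi}$, it follows that
\begin{equation}\label{eq:comm}
[W_\al,W_\beta]=0,\qquad[D_\psi,W_\al]=D_{\al R\psi}.
\end{equation}

\begin{thm}\label{thm:main}
There is an admissible time-ordered product $T$ such that
\begin{equation}\label{eq:MWI}
T(W_\al X)_0=0\qquad\text{for all }X\in\sX,\ \al\in\sD(\bM,\bR).
\end{equation}
\end{thm}

If $B$ contains at most first derivatives, then \eqref{eq:contact} equals
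$-i(\theta B)(g\al)-i(\theta_\mu B)(g\,\del^\mu\al)$. So for
$X=B_1(g_1)\cdots B_n(g_n)$ with such $B_l$, \eqref{eq:MWI} is the identity
\eqref{eq:WI} with $c=0$, smeared with $\al(y)\prod_lg_l(x_l)$. Thus
Theorem~\ref{thm:main} contains the result of \cite[Sect.~5]{DPR21}. (The switching
function that occurs there in the quartic interaction term is absorbed into the $g_l$.)

\subsection{Reduction to vacuum expectation values}

\begin{lem}\label{lem:vev}
Let $T$ be admissible up to order $n+1$ and let $X\in\sX_{\leq n}$. Then
\begin{enumerate}
\item[\textup{(a)}] $t(D_\psi X)=0$;
\item[\textup{(b)}] $T(W_\al X)[\vf]=t(W_\al\tau_\vf X)$ for every solution $\vf$ of
the free field equations.
\end{enumerate}
In particular, \eqref{eq:MWI} holds on $\sX_{\leq n}$ if and only if $t\circ W_\al$
vanishes there.
\end{lem}

\begin{proof}
(a) Apply $-(\square+m^2)$ to the axiom FE, take the VEV and use axiom (v). This gives
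$t\bigl(\frac{\dl S_0}{\dl\phi^*(x)}X\bigr)=i\,t\bigl(\frac{\dl X}{\dl\phi^*(x)}\bigr)$,
and likewise for $\phi$ and $A^\mu$.

(b) Put $\psi:=\al R\vf$. For $F\in\sF_\loc$ we have
$(\tau_\vf\dl_\al F)[\chi]=F'[\chi+\vf](\al R\chi+\psi)$, hence
$\tau_\vf\dl_\al=(\dl_\al+\nabla_\psi)\tau_\vf$ on $\sX$. As $S_0'$ is linear,
\begin{equation}\label{eq:shift}
(\tau_\vf\dl_\al S_0)[\chi]=(\dl_\al S_0+\nabla_\psi S_0)[\chi]
+S_0'[\vf]\bigl(\al R(\chi+\vf)\bigr),
\end{equation}
and the last term is zero because $\vf$ is a solution. Therefore
$\tau_\vf W_\al=(W_\al+D_\psi)\tau_\vf$. Now apply $t$ and use axiom (v) and part (a).
\end{proof}

\begin{remk}[Off-shell MWI]
For arbitrary $\vf$, keep the last term of \eqref{eq:shift}. If $t\circ W_\al=0$, the
same computation gives the off-shell MWI
\[
T(W_\al X)=\int dy\,\al(y)\Bigl(T\bigl(\phi(y)X\bigr)\cdot\frac{\dl S_0}{\dl\phi(y)}
-T\bigl(\phi^*(y)X\bigr)\cdot\frac{\dl S_0}{\dl\phi^*(y)}\Bigr).
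\]
\end{remk}

\begin{remk}[Unitary MWI]
Since Theorem~\ref{thm:main} covers all local fields, it also yields the unitary MWI
for scalar QED, which is stated in \cite[Sect.~4.2]{DPR21} as a conjecture of
Fredenhagen. (For its general form, with anomalies, see \cite{BDFR23}.) The deduction is
the one given in \cite{DPR21}. Let $F\in\sF_\loc$ and
$G_s[\vf]:=(F+S_0)[e^{is\al}\vf_1,\vf_2]-S_0[\vf]$. Then
$\frac{d}{ds}G_s=-\dl_\al(G_s+S_0)$, so $\frac{d}{ds}\nS(G_s)=-T(W_\al e^{iG_s})$.
Hence $\nS(G_1)_0=\nS(F)_0$ as formal power series in $F$ and $\al$.
\end{remk}

\section{Proof of the Master Ward Identity}\label{sec:proof}

We construct $T$ by induction. Assume that $T$ is admissible up to order $n\geq1$ and
that $t\circ W_\al=0$ on $\sX_{<n}$ for all $\al$. For $n=1$ this holds because
$\om_0(j(\del\al))=0$. Put $N:=n+1$, choose an admissible $T_N$
(Appendix~\ref{app:step}), and define the anomaly
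\[
d(\al;X):=t(W_\al X),\qquad X\in\sX_n.
\]
It is invariant under Poincar\'e transformations and constant phase transformations.
Since $W_\al C=-CW_\al$, it also satisfies
\begin{equation}\label{eq:C}
d(\al;CX)=-d(\al;X).
\end{equation}
We shall find a linear form $u$ on $\sX_N$ such that
\begin{equation}\label{eq:goal}
u\bigl(j(\del\al)X\bigr)=d(\al;X)\qquad\text{for all }\al\text{ and all }X\in\sX_n,
\end{equation}
and such that $t\to t-iu$ is an admissible finite renormalization of $T_N$. By
\eqref{eq:W} and \eqref{eq:goal}, the new $t\circ W_\al$ vanishes on $\sX_{\leq n}$.
This completes the induction, and the theorem then follows from Lemma~\ref{lem:vev}.

Steps 1 to 3 collect the properties of the anomaly. Step 4 constructs the symbols of
$u$, and Step 5 assembles them and checks admissibility.

\medskip

\textbf{Step 1}: \emph{The anomaly is local.}
Let $x_1,\dots,x_n,y$ not all coincide. Then a spacelike hyperplane separates these
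points into two nonempty groups. Let $F_1,\dots,F_n\in\sX_1$ and $\al$ be supported in
small neighbourhoods of the respective points. Write $X:=F_1\cdots F_n=X'X''$, where
$X'\in\sX_{<n}$ collects the factors on the same side as $\al$. Then
$W_\al X=(W_\al X')X''$. By causality, $T(W_\al X)$ is the star product of
$T(W_\al X')$ and $T(X'')$, in one order or the other. The induction hypothesis and
Lemma~\ref{lem:vev} give $T(W_\al X')_0=0$, so $d(\al;X)=0$.

We may therefore pass to symbols. Until the end of Step 4, fix $1\leq k\leq N$ and
$B_{k+1},\dots,B_N\in\sP'$ of definite dimensions, and put
\begin{equation}\label{eq:args}
F_r:=j(a_r)\quad(r\leq k),\qquad F_r:=B_r(g_r)\quad(r>k),\qquad
\om:=3k+\sum_{r>k}\dim B_r-4n.
\end{equation}
For $r\leq k$, let $d_r(p_1,\dots,p_N)$ be the symbol of
$d\bigl(\al;\prod_{s\neq r}F_s\bigr)$, with $\al$ counted as the $r$-th test function.
It carries one Lorentz index $\mu_s$ for each $s\leq k$ with $s\neq r$.

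By axiom (viii), the term $t(j(\del\al)X)$ of the anomaly has scaling degree at most
$\om+4n+1$. So do the terms of $t(\dl_\al X)$: in \eqref{eq:contact} the factor
$\del^b\al$ contributes $4+|b|$, while the dimension of the field drops by $|b|$. Hence
\begin{equation}\label{eq:deg}
\deg d_r\leq\om+1.
\end{equation}

Let $\ka_r$ denote contraction of the index $\mu_r$ with $p_r$. On symbols, this is the
substitution $a_r=\del\al$. The $\ka_r$ commute with each other.

\medskip

\textbf{Step 2}: \emph{Consistency conditions.}
Let $Y\in\sX_{n-1}$. Apply the two relations \eqref{eq:comm} to $Y$ and take $t$.
The terms $t(W_\al\dl_\beta Y)$, $t(W_\beta\dl_\al Y)$ and $t(W_\al\nabla_\psi Y)$
vanish by induction. With Lemma~\ref{lem:vev}(a) we are left with
\[
d\bigl(\al;j(\del\beta)Y\bigr)=d\bigl(\beta;j(\del\al)Y\bigr),\qquad
d\bigl(\al;(\nabla_\psi S_0)Y\bigr)=0.
\]
The first identity says that
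\begin{equation}\label{eq:WZ}
\ka_sd_r=\ka_rd_s\qquad(r\neq s).
\end{equation}
The second implies that
\begin{equation}\label{eq:lin}
d_r=0\quad\text{if some $B_s$ is a basic field.}
\end{equation}
Indeed, if $B_s$ is a basic field of mass $m_s\in\{m,0\}$, then
$B_s\bigl((\square+m_s^2)g_s\bigr)$ is a complex linear combination of functionals
$\nabla_\psi S_0$. So $(p_s^2+m_s^2)\,d_r=0$, and $d_r$ is a polynomial.

\medskip

\textbf{Step 3}: \emph{The anomaly vanishes at zero momentum,} that is,
\begin{equation}\label{eq:soft}
d_r\big|_{p_r=0}=0.
\end{equation}
Let the factors of $X\in\sX_n$ be supported in an open double cone $\sO$, and let
$\al=1$ near $\ovl\sO$. We have to show that $d(\al;X)=0$. On such $X$, the derivation
$\dl_\al$ generates the constant phase transformations, so $t(\dl_\al X)=0$. It remains
to treat $t(j(\del\al)X)$.

Since $\ovl\sO=(\ovl\sO+\ovl V_+)\cap(\ovl\sO+\ovl V_-)$, a partition of unity gives
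$\del\al=a_++a_-$ with $\supp a_\pm$ disjoint from $\ovl\sO+\ovl V_\mp$. By causality
and Wick's formula,
\begin{align*}
t\bigl(j(\del\al)X\bigr)&=\om_0\bigl(j(a_+)\star T(X)+T(X)\star j(a_-)\bigr)\\
&=\int dx\,dx'\;K(x,x')\,\frac{\dl^2T(X)}{\dl\phi(x)\,\dl\phi^*(x')}[0].
\end{align*}
Here $K(x,x')$ is the sum of the full contractions of $\phi(x)\cdot\phi^*(x')$ with
$j(a_+)$ on the left and with $j(a_-)$ on the right. It is a smooth function: each of
the two terms is a Fourier integral of $\hat a_\pm^\mu(q+q')(q-q')_\mu$ over momenta
$q,q'$ on the same sheet of the mass shell, where this function decreases rapidly.
The second derivative of $T(X)$ has compact support in $\sO\times\sO$ by axiom (v). So
it suffices to show that $K=0$ on $\sO\times\sO$.

For $x,x'\in\sO$, the supports of $a_\pm$ allow us to replace every $\Delta^+$ in $K$
by $\Delta^F$. Let $f_1,f_2\in\sD(\sO)$ and $v_l:=\Delta^F*f_l$, so that
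$(\square+m^2)v_l=-if_l$. Integration by parts gives
\[
\langle K,f_1\ox f_2\rangle
=i\int\del_\mu\al\,(v_2\,\del^\mu v_1-v_1\,\del^\mu v_2)
=\int\al\,(v_1f_2-v_2f_1)=0,
\]
because $\al=1$ on $\sO$ and $\Delta^F$ is even.

\medskip

\textbf{Step 4}: \emph{Removal of the anomaly, one current at a time.}
We construct a polynomial $U^{\mu_1\dots\mu_k}$ of degree at most $\om$ such that
\begin{equation}\label{eq:system}
\ka_rU=d_r\qquad(1\leq r\leq k).
\end{equation}
Use $p_1,\dots,p_n$ as independent variables, eliminating $p_N$. For
$r\leq\min(k,n)$ define
\[
(h_rP)^{\mu_r}:=\int_0^1d\lambda\;
\frac{\del P}{\del p_{r,\mu_r}}(p_1,\dots,\lambda p_r,\dots,p_n).
\]
This operator lowers the degree by one, and
\begin{equation}\label{eq:h}
\ka_rh_rP=P-P|_{p_r=0},\qquad\ka_sh_r=h_r\ka_s\quad(s<r).
\end{equation}

For any $U$, the remainders $e_r:=d_r-\ka_rU$ again satisfy \eqref{eq:WZ} and
\eqref{eq:soft}. Start with $U=0$ and, for $r=1,\dots,\min(k,n)$ in turn, replace
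\begin{equation}\label{eq:rec}
U\ \longrightarrow\ U+h_re_r,
\end{equation}
recomputing the remainders each time. Suppose that $e_1=\dots=e_{r-1}=0$ before the
$r$-th replacement. Then
\[
\ka_r(h_re_r)=e_r,\qquad
\ka_s(h_re_r)=h_r\ka_se_r=h_r\ka_re_s=0\quad(s<r),
\]
so $e_1=\dots=e_r=0$ after it. By \eqref{eq:deg}, the bounds $\deg U\leq\om$ and
$\deg e_s\leq\om+1$ hold throughout. This proves \eqref{eq:system} for $k\leq n$.

If $k=N$, all arguments are currents and one remainder $e_N$ is left. It is
transversal: $\ka_se_N=\ka_Ne_s=0$ for all $s\leq n$. Differentiating this with respect
to $p_s$ at $p_s=0$ gives $e_N|_{p_s=0}=0$. So every monomial of $e_N$ has degree at
least $n$, whereas $\deg e_N\leq\om+1=4-n$. Hence $e_N=0$ for $n\geq3$.
For $n=2$, all $d_r$ vanish from the outset by \eqref{eq:C} (Furry's theorem).
For $n=1$, $e_2^\mu(p_1)$ is a Lorentz covariant vector. At timelike $p_1$ it is
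parallel to $p_1$ by rotation invariance, and orthogonal to $p_1$ by transversality.
So it vanishes there and, being a polynomial, everywhere.

\medskip

\textbf{Step 5}: \emph{The counterterm is admissible.}
For each $k$, the polynomial $U$ depends multilinearly on $B_{k+1},\dots,B_N$. It is
thus the symbol of a multilinear form $u_k(F_1,\dots,F_N)$ in the arguments
\eqref{eq:args}. By \eqref{eq:system},
\[
u_k(F_1,\dots,F_N)\big|_{F_r=j(\del\al)}=d\Bigl(\al;\prod_{s\neq r}F_s\Bigr)
\qquad\text{for \emph{every} }r\leq k.
\]
Permutations of the first $k$ arguments, and of the last $N-k$ arguments, only permute
these equations. So we may replace $u_k$ by its average over all such permutations.
By \eqref{eq:split}, $\sX_N$ is the direct sum of the subspaces spanned by the products
with exactly $k$ currents, $0\leq k\leq N$. Hence the averaged $u_k$, together with
$u_0:=0$, define a linear form $u$ on $\sX_N$, and this form satisfies \eqref{eq:goal}.

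We check the four hypotheses of Lemma~\ref{lem:ren}. The degree bound (1) is
$\deg U\leq\om$, and (2) follows from \eqref{eq:lin}. The operators $h_r$ and $\ka_r$
are Lorentz covariant and do not act on $B_{k+1},\dots,B_N$. Therefore $u$ inherits
Lorentz and phase invariance from $d$. Replacing every $B_s$ by $CB_s$ multiplies the
$d_r$ by $(-1)^k$, according to \eqref{eq:C}. It does the same to $U$, so $u\circ C=u$.
This proves (3).

For the reality condition (4), let $F\in\sX_1$ be real. Then
$H:=\dl_\al F+\dl_\al S_0$ is real, and
\[
\dot\nS:=\frac{d}{d\lambda}\Big|_{\lambda=0}\nS(F+\lambda H)=T(W_\al e^{iF}).
\]
Axiom (vi) gives $\dot\nS^*\star\nS(F)+\nS(F)^*\star\dot\nS=0$ up to order $n$ in $F$.
The terms of $\dot\nS$ of order less than $n$ vanish on-shell. So the VEV of the $n$-th
order says that $i^nd(\al;F^n)$ is purely imaginary. By polarization, $i^Nd_r$ has real
coefficients whenever the $B_s$ are real. Since $h_r$ and $\ka_r$ are real operators,
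the same is true of $i^NU$. This proves (4), and with it Theorem~\ref{thm:main}. \qed

\section{Relation between the MWI and the naive Ward identity}\label{sec:naive}

Let $\sP_1$ be the space of polynomials in $A,\phi,\phi^*,\del\phi,\del\phi^*$ of total
degree at most one in $\del\phi,\del\phi^*$. It is the span of the eigenvectors of
$\theta$ considered in \cite[Sect.~6]{DPR21}. Let $\sL:=\sD(\bM)\ox\sP_1$ be the space
of such polynomials with test functions as coefficients. In this section the AWI is not
assumed, and we use only that the $T_n$ are symmetric multilinear maps on $\sL$. For
$F,G\in\sL$ and $c\in\bR$ put, with pointwise products,
\[
\zeta(F,G):=\frac{\del F}{\del(\del^\mu\phi^*)}\cdot\frac{\del G}{\del(\del_\mu\phi)}
+\frac{\del F}{\del(\del^\mu\phi)}\cdot\frac{\del G}{\del(\del_\mu\phi^*)},\qquad
\sZ_c(F):=F+\frac c2\,\zeta(F,F).
\]
As in \cite{DPR21}, the product $\widehat T_c$ is defined by its $S$-matrix
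$\widehat\nS_c:=\nS\circ\sZ_c$. It implements the finite renormalization
$\del^\mu\del^\nu\Delta^F\to\del^\mu\del^\nu\Delta^F+ic\,g^{\mu\nu}\dl$.

\begin{thm}\label{thm:naive}
Let $c\in\bR$. The product $T$ satisfies the MWI for all $n$ and all $B_l\in\sP_1$ if
and only if $\widehat T_c$ satisfies \eqref{eq:WI}, with this value of $c$, for all $n$
and all $B_l\in\sP_1$.
\end{thm}

\begin{proof}
For $F\in\sL$ and $\al\in\sD(\bM,\bR)$ let
\[
w_c(F):=\del^\mu\al\,j_\mu+i\al\,\theta F+i(1-c)\,\del^\mu\al\,\theta_\mu F\in\sL.
\]
By smearing and polarization, \eqref{eq:WI} for a product with $S$-matrix $\nS$ is
equivalent to the on-shell vanishing of the directional derivative
$\nS'(F)\,w_c(F)$, as a formal power series in $F$, for all $\al$.

The definitions give $\zeta(F,\del^\mu\al\,j_\mu)=i\,\del^\mu\al\,\theta_\mu F$ and
$\theta\zeta(F,F)=2\zeta(F,\theta F)$. Neither $\theta_\mu F$ nor $\zeta(F,F)$ contains
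a derivative of a field. Hence $\zeta(F,\theta_\mu F)=0$,
$\theta_\mu\sZ_c(F)=\theta_\mu F$ and $\sZ_c^{-1}=\sZ_{-c}$. It follows that
\[
\sZ_c'(F)\,w_c(F)=w_c(F)+c\,\zeta\bigl(F,w_c(F)\bigr)
=\del^\mu\al\,j_\mu+i\al\,\theta\sZ_c(F)+i\,\del^\mu\al\,\theta_\mu F
=w_0\bigl(\sZ_c(F)\bigr).
\]
By the chain rule, $\widehat\nS_c'(F)\,w_c(F)=\nS'(G)\,w_0(G)$ with $G=\sZ_c(F)$. Since
$\sZ_c$ is an invertible substitution of formal power series, one side vanishes
identically on-shell if and only if the other does.
\end{proof}

In particular, for the product $T$ of Theorem~\ref{thm:main}, $\widehat T_{c=1}$
satisfies the naive Ward identity on all of $\sP_1$.

\appendix

\section{Admissible time-ordered products}\label{app}

\subsection{The axioms}

We use the numbering of \cite[App.~A.1]{DPR21}. The map $T\colon\sX\to\sF$ is linear,
it is the identity on $\sX_0\oplus\sX_1$, and $T(B_1(g_1)\cdots B_n(g_n))$ is given by
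an $\sF$-valued distribution on $\bM^n$. This expresses Linearity (i), the Initial
Condition (ii), Symmetry (iii) and the AWI. The remaining axioms are:
\begin{enumerate}
\item[(iv)] \textbf{Causality}: $T(XY)=T(X)\star T(Y)$ if no factor of $X$ has support
meeting the causal past of the support of a factor of $Y$.
\item[(v)] \textbf{Field Independence}: $T$ commutes with functional derivatives. By
Taylor's formula this is equivalent to the causal Wick expansion
$T(X)[\vf]=t(\tau_\vf X)$.
\item[(vi)] \textbf{$*$-Structure}: $\nS(F)^*\star\nS(F)=1$ for real $F\in\sF_\loc$.
\item[(vii)] \textbf{Poincar\'e Covariance}: $T$ commutes with the proper orthochronous
Poincar\'e group.
\item[(viii)] \textbf{Scaling Degree}: for $B_r\in\sP$ of definite dimensions, the
distribution $t(B_1(x_1)\cdots B_n(x_n))$ has scaling degree at most $\sum_r\dim B_r$
in the relative coordinates.
\item[FE] \textbf{Field Equation}:
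$T(\phi(x)X)=\phi(x)\cdot T(X)+\int dy\,\Delta^F(x-y)\,\frac{\dl T(X)}{\dl\phi^*(y)}$,
and correspondingly for $\phi^*$ and $A^\mu$.
\item[$\Gamma$] \textbf{Charge conservation and charge conjugation}: $T$ commutes with
$\Gamma$.
\end{enumerate}
We say that $T$ is \emph{admissible up to order $N$} if it is defined on $\sX_{\leq N}$
and satisfies all instances of these axioms with at most $N$ arguments.

\subsection{The inductive step and finite renormalizations}\label{app:step}

We use the Epstein--Glaser construction in the following form. See \cite{EG73} and,
for the version with the AWI, \cite{DF04} and \cite[Chap.~3]{D19}.

\begin{thm}
If $T_1,\dots,T_{N-1}$ satisfy \textup{(i)--(viii)}, \textup{AWI} and \textup{FE} up to
order $N-1$, then there is a $T_N$ such that these axioms hold up to order $N$.
\end{thm}

Axiom $\Gamma$ is added by the usual averaging. For given lower orders, the solutions
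$T_N$ form a real affine space. If the lower orders commute with $\Gamma$, then
$\gamma^{-1}T_N\gamma$ is a solution for every $\gamma\in\Gamma$. The Haar average of
these solutions is admissible.

The standard renormalization freedom takes the following form.

\begin{lem}\label{lem:ren}
Let $T$ be admissible up to order $N\geq2$. Let $u$ be a linear form on $\sX_N$,
extended by zero to $\sX_{<N}$, with the following properties:
\begin{enumerate}
\item[\textup{(1)}] for $B_r\in\sP_\bal$ of definite dimensions,
$u(B_1(g_1)\cdots B_N(g_N))$ is local, with a symbol of degree at most
$\sum_r\dim B_r-4(N-1)$;
\item[\textup{(2)}] this form vanishes if some $B_r$ is a basic field;
\item[\textup{(3)}] $u$ is invariant under the proper orthochronous Lorentz group and
under $\Gamma$;
\item[\textup{(4)}] $i^Nu(F^N)$ is real for real $F\in\sX_1$.
\end{enumerate}
Then $\widetilde T(X)[\vf]:=T(X)[\vf]-i\,u(\tau_\vf X)$ is admissible up to order $N$.
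It agrees with $T$ on $\sX_{<N}$, and its VEV is $t-iu$.
\end{lem}

\begin{proof}
By (1), the added term is an $\sF_\loc$-valued distribution supported on the thin
diagonal, so (iv) is unaffected. Axiom (v) holds by construction. At order $N$, axiom
(vi) prescribes only the real part of $i^NT(F^N)$, which is unchanged by (4). Axioms
(vii) and $\Gamma$ follow from (3), and FE follows from (2). Finally, (1) gives (viii)
for balanced fields. Every other nonconstant monomial is a sum of derivatives of
balanced fields, and a derivative raises the dimension by one and the scaling degree by
at most one.
\end{proof}

\end{document}
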